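\documentclass[pra,10pt,aps,twocolumn,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Exact thresholds for scaling quantum error detection with the triangular color code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum error detection improves expectation values when the noise lies below a pseudothreshold. For the triangular color code, a recent benchmarking study estimated this pseudothreshold numerically and reported that it falls exponentially with the circuit depth $D$. In this work, we determine it exactly. For a logical Bell state stored under local depolarizing noise and read out transversally, it equals $\frac34[1-(\sqrt2-1)^{1/D}]$ at every code distance $d$. With any fixed noisy Clifford encoder it is asymptotic to $\kappa_*/D$, where $\kappa_*=\frac34\ln(1+\sqrt2)$, so its decay is not exponential. We then prove that the pseudothreshold is a sharp threshold: the bias vanishes exponentially in $d$ at every lower noise rate, and the signal vanishes exponentially at every higher one. Duality arguments locate this point only under the assumption of a unique transition, which we do not need. Our proof tolerates correlated faults. It gives a circuit-level threshold theorem, with the exact large-$D$ constant $\kappa_*$, for an ancilla-free unitary encoder with noisy gates.
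\end{abstract}

\maketitle

% =============================================================================
\section{Introduction}
% =============================================================================

Expectation values measured on a noisy quantum computer are biased, and many error mitigation methods trade additional shots for a smaller bias~\cite{cai}. Quantum error detection spends additional qubits as well~\cite{knill,mcclean}. The computation is run in a code, and shots that violate a check are thrown away. In its simplest form all checks are read from the final measurement, so that no ancillas, resets or feedback are needed.

Le Fur \textit{et al.}~\cite{lefur} recently studied how this method scales. They prepared logical Bell states in the triangular color code, stored them for $D$ layers, and compared the post-selected value of $\bar Z\bar Z$ with the unencoded one. They reached two main conclusions. First, the bias can fall exponentially as the code grows, provided the noise is below a pseudothreshold $p^*$. Second, $p^*$ falls exponentially with $D$. The first conclusion is supported by experiments and by a calculation for global depolarizing noise. The second comes from a fit to simulations with local depolarizing noise.

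In this work, we solve this benchmark under local noise. We find $p^*$ in closed form at every distance when the preparation is ideal, and show that it scales as $1/D$ with the same constant when the preparation is noisy. We prove that the bias is exponentially small in the distance all the way up to $p^*$. We then extend this to an explicit noisy encoder, with a bound that is uniform in the distance. The central observation is that a hexagonal face which passes its check behaves exactly as if it were either perfect or completely randomized. This turns error detection into a planar percolation problem whose critical point is known rigorously. We give background in Sec.~\ref{sec:prelim}, state our results in Sec.~\ref{sec:results}, and prove them in Sec.~\ref{sec:methods}.

% =============================================================================
\section{Preliminaries}\label{sec:prelim}
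% =============================================================================

\subsection{Quantum error detection}

Depolarizing noise of rate $0<p<3/4$ applies each of $X$, $Y$ and $Z$ with probability $p/3$. It multiplies single-qubit Pauli expectation values by $\lambda=1-4p/3$, and $D$ layers multiply them by
\begin{equation}
\eta=\lambda^D .
\end{equation}
In a $Z$ measurement, these layers flip each outcome independently with probability $(1-\eta)/2$.

The triangular color code on the hexagonal tiling~\cite{bombin} has odd distance $d\ge3$ and encodes one qubit in $n=(3d^2+1)/4$. Its faces span a space $S\subset\F^n$ of dimension $(n-1)/2$, which supplies both the $X$ checks and the $Z$ checks. The \textit{codewords} are the elements of $S^\perp=S\cup(S+\one)$. Those in $S$ have even weight and those in $S+\one$ have odd weight.

In \textit{transversal readout}, we measure every qubit in the $Z$ basis, accept the shot if the outcome $x$ is a codeword, and record $(-1)^{|x|}$. This takes $O(n)$ classical operations per shot. Expanding the projector onto codewords in $Z$ checks, the result for a noisy $|\bar0\rangle$ is
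\begin{equation}\label{eq:m}
m_d(\eta)=\frac{\sum_{g\in S+\one}\eta^{|g|}}{\sum_{g\in S}\eta^{|g|}} .
\end{equation}
An unencoded qubit gives $\eta$. We write $m_d^\Pi(\eta)$ for the result when the state is instead projected ideally onto the code space, so that both $X$ and $Z$ checks are imposed.

The \textit{Bell benchmark} of Ref.~\cite{lefur} encodes two blocks in $|\bar0\rangle$, applies a transversal Hadamard to the first and a transversal CNOT onto the second, and then applies $D$ noisy layers of $\bar X$ gates. Both blocks are read out and both must be accepted. We write $E$ for the resulting value of $\bar Z\bar Z$ and call $1-E$ the bias. If the Bell state is prepared without noise, then $E=m_d(\eta)^2$, while the physical experiment gives $\eta^2$. The \textit{pseudothreshold} $p^*(D)$ is the rate below which the encoded experiment is the more accurate one.

\subsection{Literature review of\\error detection thresholds}

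\begin{table*}
\scriptsize
\centering
\begin{tabular}{c|c|c|c}
Code & Noise & Result & Ref.\\ \hline
Surface & Data qubits; noisy syndromes & Post-selected thresholds from Ising models and numerics & \cite{smith,english24}\\
General & Depolarizing data qubits & Value of the threshold, if one exists & \cite{cao}\\
Self-dual CSS & Bit flips on data qubits & Value of the threshold, if the transition is unique & \cite{english26}\\
Triangular color & Circuit level & Numerical pseudothreshold with an exponential fit in $D$ & \cite{lefur}\\
Triangular color & Data qubits; circuit level & Exact pseudothreshold, $1/D$ law, proof of a sharp threshold & This work
\end{tabular}
\caption{Results on thresholds for quantum error detection.}
\label{tab:lit}
\end{table*}

Table~\ref{tab:lit} lists the closest earlier results. Post-selected threshold theorems are known for concatenated codes with mid-circuit checks~\cite{knill,agp}. For the surface code, post-selected thresholds were studied in Refs.~\cite{smith,english24}, and a distance-preserving unitary encoder was given in Ref.~\cite{colm}.

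Cao \textit{et al.}~\cite{cao} observed that the MacWilliams identity fixes the depolarizing detection threshold, if there is one, at what we call $\eta=1/3$. English \textit{et al.}~\cite{english26} established a finite-size duality for self-dual CSS codes. They concluded that the post-selected bit-flip threshold is the self-dual point, our $\eta=\sqrt2-1$, if the transition is unique. These two numbers and the duality are therefore not new. Duality alone does not show that a transition occurs, or that anything is suppressed near it.

Bit flips in the color code are described by a three-spin Ising model~\cite{katz}. Under post-selection this is the Baxter--Wu model, whose exact bulk free energy is singular at the self-dual point~\cite{bw}. The bulk free energy does not control the logical error rate of a triangular patch, because logical operators can run along its sides. The Baxter--Wu model is known to be a two-color loop model that becomes the critical loop $O(2)$ model at the self-dual point~\cite{huang}. Our percolation picture is a version of this correspondence, and was suggested by the percolation representation of two-color loops in Ref.~\cite{gl}. Duminil-Copin, Glazman, Peled and Spinka~\cite{dgps} proved that the critical loop model has loops at all scales, and that in infinite volume its minority clusters decay exponentially in an external field. We use the first of these results. The finite-volume decay that we need is derived by the decision tree method of Ref.~\cite{drt}.

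% =============================================================================
\section{Results}\label{sec:results}
% =============================================================================

We begin with ideal state preparation and a code of fixed size, and then remove these restrictions in turn. Throughout,
\begin{equation}
\eta_*=\sqrt2-1,\qquad \kappa_*=\tfrac34\ln(1+\sqrt2)\approx0.661 .
\end{equation}

\begin{theorem}\label{thm:cross}
For every odd $d\ge3$ and $0<\eta<1$, the difference $m_d(\eta)-\eta$ has the sign of $\eta-\eta_*$, and $m_d^\Pi(\eta)-\eta$ has the sign of $\eta-1/3$. For $\eta\le\eta_*$, no CSS code with one logical qubit beats the unencoded value under transversal readout in both the $X$ and $Z$ bases.
\end{theorem}

Thus each encoded curve crosses the physical curve exactly once, and all distances cross it at the same point. With ideal preparation, the pseudothreshold of the Bell benchmark is
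\begin{equation}\label{eq:pstar}
p^*(D)=\frac34\Big[1-(\sqrt2-1)^{1/D}\Big]=\frac{\kappa_*}{D}+O(D^{-2}).
\end{equation}

The function $m_d$ also describes other circuits. Consider any Clifford circuit with input $|0\cdots0\rangle$, followed by the measurement of a product of $Z$ operators whose ideal value is $1$. Let $\eta$ now denote its noisy, unencoded value. Run the circuit transversally~\cite{bombin,kubica} on ideally encoded blocks, add the outcome strings of the measured blocks modulo two, and accept if the sum is a codeword. Each of the $n$ positions carries its own copy of the noisy circuit, up to Pauli gates. The bits of the sum are therefore flipped independently with probability $(1-\eta)/2$, and the result is $m_d(\eta)$. This protocol helps exactly when the unmitigated signal exceeds $\sqrt2-1$.

The simulations of Ref.~\cite{lefur} also include noise during state preparation. This does not change the leading term of~\eqref{eq:pstar}.

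\begin{theorem}\label{thm:any}
Fix $d$ and any Clifford circuits that prepare the logical and physical Bell states, with depolarizing noise of rate $p$ at any set of their locations. Let $\delta>0$. For all sufficiently large $D$, the encoded benchmark is more accurate than the physical one if $pD\le\kappa_*-\delta$, and less accurate if $pD\ge\kappa_*+\delta$. With the full projector, the same holds with $\frac34\ln3$ in place of $\kappa_*$.
\end{theorem}

An exponential fit may describe a limited range of depths, but Theorem~\ref{thm:any} shows that it cannot persist for any Clifford encoder.

We next let the code grow. Consider $k\in\{1,2\}$ blocks whose outcomes are flipped independently with probability $(1-\eta)/2$. We allow additional independent \textit{faults}. Each occurs with probability below $1/2$ and adds fixed vectors $e^{(1)},\dots,e^{(k)}\in\F^n$ to the outcomes. Distances below refer to the lattice of Sec.~\ref{sec:lattice}. A fault is \textit{local at $u$} if the support of $\sum_ie^{(i)}$, and the centers of the faces violated by each $e^{(i)}$, lie within distance $3$ of the point $u$. The individual vectors $e^{(i)}$ may have large weight. The faults have \textit{strength} $\epsilon$ if each is assigned a point at which it is local, and the probabilities assigned to any one point sum to at most $\epsilon$. As before, all blocks must be accepted, and $E$ is the mean of the product of the recorded signs, whose ideal value is $1$.

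\begin{theorem}\label{thm:main}
There are absolute constants $c,C,\gamma>0$ such that the following holds for every $d$. Let $\Delta=\eta-\eta_*$.

(a) If $\Delta>0$ and the faults have strength $\epsilon\le c\Delta^\gamma$, then
\begin{equation}\label{eq:main}
1-E\le C\exp(-c\Delta^\gamma d).
\end{equation}

(b) If $\Delta<0$, then $E\le C\exp(-c|\Delta|^\gamma d)$, whatever the additional faults are.
\end{theorem}

This is our main result. Without additional faults, it shows that~\eqref{eq:pstar} is a sharp threshold, and that the transition takes place in a window of width $O(d^{-1/\gamma})$ in $\eta$. The dependence on $d$ in~\eqref{eq:main} cannot be improved, since
\begin{equation}\label{eq:lower}
1-m_d(\eta)\ge\Big(\frac{1-\eta}{1+\eta}\Big)^{d}.
\end{equation}
Under local noise the bias is thus $e^{-\Theta(\sqrt n)}$, in contrast with the $e^{-\Theta(n)}$ found for global noise in Ref.~\cite{lefur}.

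Finally, we make every gate noisy. Section~\ref{sec:encoder} describes a \textit{sweep encoder}, which prepares $|\bar0\rangle$ unitarily in depth at most $9(d-1)$. It uses no ancillas, and each gate acts within one face.

\begin{theorem}\label{thm:circuit}
Run the Bell benchmark with the sweep encoder. Depolarize each qubit at rate $p$ after its initialization, after each of its gates, and before its measurement.

(a) For each $0<\kappa<\kappa_*$ there are $D_0$ and $c_\kappa>0$ such that $1-E\le Ce^{-c_\kappa d}$ for all $d$, all $D\ge D_0$ and all $p\le\kappa/D$. If $\kappa$ is below an absolute constant, one can take $D_0=1$.

(b) For each $\kappa>\kappa_*$ there is $c_\kappa>0$ such that $E\le Ce^{-c_\kappa d}$ for all $d$, all $D$ and all $p\ge\kappa/D$.

(c) If idle qubits are also depolarized in every layer of the preparation, then (b) is unchanged, and (a) holds for $d\le c_\kappa/p$.
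\end{theorem}

With gate noise, the benchmark therefore has a positive threshold at every depth, equal to $(\kappa_*+o(1))/D$. Part (c) covers the noise model simulated in Ref.~\cite{lefur}.

% =============================================================================
\section{Methods}\label{sec:methods}
% =============================================================================

Below, $c$ and $C$ denote positive absolute constants whose values may change from line to line.

\subsection{The lattice}\label{sec:lattice}

Let $L=3(d-1)/2$. The \textit{points} are the triples $u=(u_1,u_2,u_3)$ of nonnegative integers with sum $L$. The distance between $u$ and $v$ is $\max_i|u_i-v_i|$, and $B(u,r)$ is the ball of radius $r$. The \textit{height} $\min_iu_i$ is the distance to the boundary of the triangle.

Points with $u_1-u_2\equiv1\pmod3$ are face centers, and all other points are qubits. A face consists of the qubits at distance one from its center. It has four qubits if the center lies on a side, and six otherwise. Faces are green, red or blue as $u_1\equiv0$, $1$ or $2\pmod 3$. A qubit lies in at most one face of each color, and in exactly one if its height is positive.

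The $d$ qubits on a side meet every face in zero or two qubits, so they form an odd codeword. Any two elements of $S+\one$ have inner product one. Hence every odd codeword meets all three sides. A point on the side $u_1=0$ has $u_2\ge L/2$ or $u_3\ge L/2$, so \textit{every odd codeword has diameter at least $L/2$}.

\subsection{Erasure measures}

Suppose that errors come from independent \textit{mechanisms}. Mechanism $j$ is \textit{open} with odds $y_j$. If open, it applies a uniformly random element of some vector space of errors, whose syndromes form a space $W_j$. Given the set $A$ of open mechanisms, the total syndrome is uniform on $\sum_{j\in A}W_j$. Conditioned on acceptance, $A$ therefore has the law
\begin{equation}\label{eq:mu}
\begin{split}
\mu(A)&\propto Q^{-r(A)}\prod_{j\in A}y_j,\\
r(A)&=\dim\Big(W_0+\sum_{j\in A}W_j\Big),
\end{split}
\end{equation}
with $Q=2$ and $W_0=0$. We will also use other spaces $W_0$, and $Q=4$.

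Call $A$ \textit{bad} if its mechanisms can produce an accepted error that flips the recorded value. This is an increasing property. Given $A$ and acceptance, the error is uniform on a vector space, so the mean recorded value is $0$ if $A$ is bad and $1$ otherwise. Thus
\begin{equation}\label{eq:bad}
1-E=\mu(A\text{ is bad}).
\end{equation}

\begin{lemma}\label{lem:mono}
For $Q\ge1$, the measure~\eqref{eq:mu} is monotonic and positively associated. It increases stochastically with each $y_j$ and with $W_0$. Conditioning on the states of some mechanisms gives a measure of the same form, with the spaces of the open ones added to $W_0$.
\end{lemma}

\begin{proof}
The last claim is immediate. Given the set $A$ of other open mechanisms, $j$ is open with odds $y_jQ^{-[r(A\cup\{j\})-r(A)]}$. These odds increase with $A$, $W_0$ and $y_j$. The other claims follow from the Holley and FKG inequalities~\cite[Chap.~2]{grimmett}.
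\end{proof}

The basic example is a flip with probability $(1-\eta)/2$. This is the same as \textit{erasing} the bit with odds
\begin{equation}
y=(1-\eta)/\eta
\end{equation}
and replacing it by a uniform bit. So $1-m_d$ is given by~\eqref{eq:bad}, with $r(A)$ the rank of the columns $A$ of the check matrix. For the full projector, an erased qubit suffers a uniform Pauli error and both types of check must pass. Hence $1-m_d^\Pi$ is given by the same formula with $Q=4$. For $Q=2$, each qubit is erased with conditional odds at least $y/2$, and erasing a whole side is bad. This proves~\eqref{eq:lower}.

\subsection{Pseudothresholds}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
Take any CSS code with one logical qubit. Let $\omega_Z(y)$ be the odds that $A$ is bad under~\eqref{eq:mu} for $Z$ readout, and define $\omega_X(y)$ likewise. The encoded value is $1/(1+\omega)$ and the unencoded value is $1/(1+y)$. So encoding helps exactly when $\omega(y)<y$. The MacWilliams duality, derived in Appendix~\ref{app}, states that
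\begin{equation}\label{eq:dual}
\omega_Z(y)\,\omega_X(Q/y)=Q .
\end{equation}

We combine it with the argument that Moore and Shannon used for relay networks~\cite{ms}, in its form for monotonic measures~\cite[Chap.~2]{grimmett}. Let $\beta(A)$ be the indicator that $A$ is bad, and let $b=\mu(\beta)$. Both $\beta$ and $|A|-\beta$ are increasing, so positive association gives
\begin{equation}
y\frac{db}{dy}=\Cov(\beta,|A|)\ge\Var(\beta)=b(1-b).
\end{equation}
Hence $\omega(y)/y$ is nondecreasing.

For the color code $\omega_X=\omega_Z$, so $\omega(\sqrt Q)=\sqrt Q$ by~\eqref{eq:dual}. The function $\omega(y)/y$ is rational, and it is $O(y^{d-1})$ at zero. It is therefore nonconstant, and so strictly increasing. The unique crossing is at $\eta=1/(1+\sqrt Q)$, which is $\eta_*$ for $Q=2$ and $1/3$ for $Q=4$.

For a general CSS code and $Q=2$, Eq.~\eqref{eq:dual} shows that one basis has $\omega(\sqrt2)\ge\sqrt2$. In that basis $\omega(y)\ge y$ for all $y\ge\sqrt2$.
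\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Let $V$ bound the number of noisy locations in either preparation circuit. A stabilizer $g$ of the ideal logical Bell state has noisy expectation value $\lambda^{D|g|+w(g)}$, where $0\le w(g)\le V$. The value $E$ is a ratio of two sums of such terms, as in~\eqref{eq:m}. So $E/m_d(\eta)^2$ lies between $\lambda^V$ and $\lambda^{-V}$. The physical value $E_{\rm phys}$ lies between $\lambda^V\eta^2$ and $\eta^2$.

Put $s=\ln(1/\eta)$ and $\phi(s)=s^{-1}\ln[m_d(\eta)/\eta]$. Then
\begin{equation}
\Big|\frac1s\ln\frac{E}{E_{\rm phys}}-2\phi(s)\Big|\le\frac{2V}{D}.
\end{equation}
The function $\phi$ is continuous. It tends to $1$ as $s\to0$, because $1-m_d=O(s^d)$. It tends to $1-d$ as $s\to\infty$, because $m_d=\Theta(\eta^d)$. By Theorem~\ref{thm:cross} its only zero is $s_*=4\kappa_*/3$. Thus $\phi$ is bounded away from zero outside any neighborhood of $s_*$, and for large $D$ it determines the sign of $E-E_{\rm phys}$ there. Since $s=-D\ln(1-4p/3)$, the claim follows. The proof for the full projector is identical.
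\end{proof}

\subsection{From green faces to loops}

A \textit{cell} is either a green face, located at its center, or a single qubit that lies in no green face. The cells partition the qubits. Two cells are \textit{adjacent} if they meet a common red or blue face. Adjacent cells are at distance at most four.

Condition the flips on a green face to have even weight. Adding the whole face to them changes neither the syndrome nor the recorded value, so only their class modulo this addition matters. On a face of either size, all nontrivial classes are equally likely. The face is therefore equivalent to a single mechanism, which applies a uniform even vector when it is open and nothing when it is closed. Appendix~\ref{app} shows that its odds are $4z$ for six qubits and $2z$ for four, where
\begin{equation}\label{eq:z}
z=\Big(\frac{1-\eta^2}{2\eta}\Big)^2 .
\end{equation}
A single-qubit cell has odds $y$. We have $z=1$ at $\eta_*$ and $d\ln z/d\eta\le-2$. So for $\Delta\ge0$ we have $z\le e^{-2\Delta}$, and all odds are at most $4$.

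For a set $U$ of cells, call a red or blue check \textit{internal} if all its qubits lie in cells of $U$. Let $\mu_U$ be the measure~\eqref{eq:mu} on $U$ in which only the internal checks are imposed. Equivalently, $W_0$ is spanned by the unit vectors of all other checks. Lemma~\ref{lem:mono} gives the following \textit{domination property}. If no mechanism outside $U$ can flip an internal check, then the conditional law in $U$, given any states outside, is stochastically dominated by $\mu_U$.

Away from the sides, the green cells form a triangular lattice of spacing three. Let $\Lambda_N$ be a ball of graph radius $N$ in this lattice, centered at a cell $0$, and let $\partial\Lambda_N$ be its outermost layer. Suppose that its cells have height at least four, and regard all sites outside it as open. Draw the loops that separate open from closed sites on the dual hexagonal lattice. Appendix~\ref{app} shows that
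\begin{equation}\label{eq:loop}
\mu_{\Lambda_N}(A)\propto z^{|A|}\;2^{\#\text{loops}}\;(1/\sqrt2)^{\text{total length}} .
\end{equation}
At $z=1$ this is the loop $O(2)$ model with edge weight $1/\sqrt2$. We use two published results.

\textit{Loops at all scales}~\cite[Theorem~1]{dgps}. For $N\ge2$, let $\mathcal A_N$ be the annulus of hexagonal-lattice edges between vertices of the hexagons in $\Lambda_{2N}\setminus\Lambda_N$. In the loop $O(2)$ model with edge weight $1/\sqrt2$, given any loop configuration outside $\mathcal A_N$, the probability that $\mathcal A_N$ contains a loop surrounding $0$ is at least an absolute constant $c_1>0$.

\textit{Decision tree inequality}~\cite[Theorem~1.1]{drt}. Let $\mu$ be a monotonic measure, let $f$ be an increasing function with values in $[0,1]$, and let $\delta_x$ be the probability that a given decision tree for $f$ queries $x$. Then
\begin{equation}\label{eq:osss}
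\Var(f)\le\sum_x\delta_x\Cov(f,1_{x\text{ open}}).
\end{equation}

Below, ``connected'' and $\leftrightarrow$ refer to paths of adjacent open cells. A ball used as a subscript of $\mu$ stands for the cells located in it.

\begin{lemma}\label{lem:bulk}
There are absolute constants $c_0,\alpha,s_0>0$ with the following property. Let $\eta\ge\eta_*$ and $s\ge s_0$, and let the point $v$ have height at least $s$. Under $\mu_{B(v,s)}$:

(a) with probability at least $c_0$, no cell in $B(v,s/10)$ is connected to a cell outside $B(v,s/2)$;

(b) a cell located at $v$ is connected to a cell outside $B(v,s/2)$ with probability at most $z^{c_0s^\alpha}$.
\end{lemma}

\begin{proof}
An open path cannot cross a loop. At $z=1$, the first result above gives
\begin{equation}
\mu_{\Lambda_{4N}}(\Lambda_{N-1}\leftrightarrow\partial\Lambda_{3N})\le1-c_1 .
\end{equation}
By monotonicity the same holds for $z\le1$. Take $N=\lfloor s/25\rfloor$ and center the balls at the green cell nearest to $v$. For large $s$, domination gives (a).

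Applying the same result successively to the disjoint annuli $\mathcal A_4,\mathcal A_{16},\dots$ gives, for $z\le1$ and some $0<\alpha<1$,
\begin{equation}\label{eq:arm}
\mu_{\Lambda_N}(0\leftrightarrow\partial\Lambda_N)\le CN^{-\alpha}.
\end{equation}
Let $F(z)=\mu_{\Lambda_{2N}}(0\leftrightarrow\partial\Lambda_N)$. For $1\le j\le N$, consider the decision tree that queries $\partial\Lambda_j$ and then keeps querying the neighbors in $\Lambda_N$ of the open sites it has found. It determines whether $0\leftrightarrow\partial\Lambda_N$. It queries a site $x\in\partial\Lambda_i$ only if $i=j$ or a neighbor of $x$ in $\Lambda_N$ is connected to $\partial\Lambda_j$. A ball of radius at most $N$ about that neighbor lies in $\Lambda_{2N}$. So~\eqref{eq:arm} and domination give $\delta_x\le C(1+|i-j|)^{-\alpha}$.

Average~\eqref{eq:osss} over $j$. The covariances are nonnegative and sum to $zF'(z)$, so
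\begin{equation}
F(1-F)\le CN^{-\alpha}\,zF'(z).
\end{equation}
For large $N$, Eq.~\eqref{eq:arm} gives $F\le1/2$ for all $z\le1$. Integrating from $z$ to $1$ then yields $F(z)\le z^{cN^\alpha}$. Taking $N=\lfloor s/7\rfloor$ gives (b).
\end{proof}

\subsection{The sides of the triangle}

Lemma~\ref{lem:bulk} says nothing about paths that stay close to a side, where the cells and their odds are different. We block such paths with many short cuts.

\begin{lemma}\label{lem:side}
There is an absolute constant $\gamma_0$ such that, for every $\theta>0$, there is a constant $C_\theta$ with the following property. If $\Delta>0$ and $R\ge C_\theta\Delta^{-\gamma_0}$, then for every $d$ and every point $u$,
\begin{equation}
\mu_{B(u,3R)}\big(B(u,R)\leftrightarrow B(u,2R)^c\big)\le\theta .
\end{equation}
\end{lemma}

\begin{proof}
Let $R$ be large, and let $s_0\le\ell\le\sqrt R$ be an integer to be chosen below. Stop a crossing path when it first leaves $B(u,2R)$. The resulting path $P$ has diameter greater than $R$.

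\textit{Paths that enter the bulk.} If $P$ contains a cell $v$ of height at least $\ell$, then $v$ is connected to the outside of $B(v,\ell/2)$. By Lemma~\ref{lem:bulk}(b), domination and a union bound, this has probability at most $CR^2z^{c_0\ell^\alpha}$.

\textit{Paths along a side.} Suppose instead that all cells of $P$ have height less than $\ell$. Since $L>R$, the neighborhoods of radius $R/4$ of the three corners are far apart, and none can contain $P$. So some cell $v$ of $P$ is farther than $R/4$ from every corner. Follow $P$ from $v$ until it reaches distance $R/8$ from $v$. This part stays away from the corners, so it remains near one side, say in the strip where the first coordinate is less than $\ell$. Its second coordinate changes by at least $R/8-\ell$.

Fix $v$, the side, and the sign of this change. There are at most $CR^2$ choices. Define the levels
\begin{equation}
b_i=v_2\pm3\ell i,\qquad 1\le i\le M=\lfloor R/(30\ell)\rfloor .
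\end{equation}
Steps have length at most four, so $P$ meets each of the bands
\begin{equation}
\Gamma_i=\{\text{cells }w:\ w_1<\ell,\ |w_2-b_i|\le2\}.
\end{equation}
Let $U_i$ be the set of cells with $w_1\le2\ell$ and $|w_2-b_i|\le\ell$. These sets are disjoint and lie in $B(u,3R)$.

Take $s_0$ to be a large integer, and let $s$ run over the values $\lceil s_0(1.05)^j\rceil\le\ell$ with $j\ge0$. The points $v^{(s)}=(s,b_i,L-s-b_i)$ have height $s$. The $O(\log\ell)$ balls $B(v^{(s)},s/10)$ cover all of $\Gamma_i$ except for at most $5s_0$ cells. Let $G_i$ be the event that these remaining cells are closed and that the event of Lemma~\ref{lem:bulk}(a) holds at every $v^{(s)}$.

The event $G_i$ depends only on $U_i$, and it prevents $P$ from meeting $\Gamma_i$. It is an intersection of decreasing events, and each cell is closed with probability at least $1/5$. Positive association and domination give
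\begin{equation}
\mu_{U_i}(G_i)\ge5^{-5s_0}c_0^{\,O(\log\ell)}\ge c\,\ell^{-\nu}
\end{equation}
for an absolute constant $\nu>0$. By domination, the same bound holds given any states outside $U_i$. Hence all the $G_i$ fail with probability at most $(1-c\ell^{-\nu})^M$.

Now choose $\ell=\lfloor R^{1/(\nu+2)}\rfloor$. The two cases together have probability at most
\begin{equation}
CR^2\big(e^{-c\Delta\ell^\alpha}+e^{-c\ell}\big).
\end{equation}
With $\gamma_0=2(\nu+2)/\alpha$ and $R\ge\Delta^{-\gamma_0}$, we have $\Delta\ell^\alpha\ge cR^{1/\gamma_0}$. The bound then tends to zero as $R\to\infty$, uniformly in $\Delta$.
\end{proof}

\subsection{Exponential suppression}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\theta$ be a small absolute constant, fixed below. Let $R=\lceil C_\theta\Delta^{-\gamma_0}\rceil$, enlarging $C_\theta$ so that $R\ge10$. We show that $1-E\le Ce^{-cL/R}$ whenever $\epsilon\le cR^{-2}$. This gives the theorem with $\gamma=2\gamma_0$. We may assume $L\ge100R$, since otherwise the bound holds for large enough $C$.

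\textit{Step 1: the faults.} Treat a fault of probability $q$ as a mechanism that is open with probability $2q$ and is then applied with probability $1/2$. Let $\zeta$ be the set of open faults. The acceptance probability given $\zeta$ is an average of $2^{-r}$ over the erased qubits, so it decreases with $\zeta$. By the Harris inequality, conditioning on acceptance cannot raise the probability of an increasing event of $\zeta$. In particular, given acceptance, $N$ disjoint balls of radius $4R$ each contain an open fault with probability at most $(C\epsilon R^2)^N$.

Given $\zeta$, call a cell of either block \textit{dirty} if it is within distance $3$ of an open fault, and \textit{clean} otherwise. No open fault flips the green check of a clean cell. We may therefore replace each clean cell by its single mechanism, and describe the dirty cells by qubit erasures. This does not change the joint law of $\zeta$, acceptance and the recorded value.

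Condition on acceptance, on $\zeta$, and on the erasures in dirty cells. The open clean cells then have a law of the form~\eqref{eq:mu}. Suppose that $B(u,4R)$ contains no open fault. Then in each block the cells of $B(u,3R)$ are clean, and no other mechanism can flip their internal checks. By domination and Lemma~\ref{lem:side}, some block has an open path from $B(u,R)$ to $B(u,2R)^c$ with probability at most $2\theta$. This bound holds given any states outside $B(u,3R)$.

Call $u$ \textit{marked} if $B(u,4R)$ contains an open fault or some block has such a path. Take $N$ points at mutual distances greater than $10R$, and sum over which alternative holds at each. This gives
\begin{equation}\label{eq:marked}
\Pr(\text{all are marked}\mid\text{accept})\le(C\epsilon R^2+2\theta)^N .
\end{equation}

\textit{Step 2: a wrong value needs a long chain.} The total error is a sum of \textit{pieces}, contributed by the open faults, the dirty cells and the open clean cells. Link two pieces if they flip a common check in the same block. Linked pieces are located within distance $6$ of each other.

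In an accepted shot, each connected component of pieces has zero syndrome. If the recorded value is wrong, some component has flips whose sum over the blocks is an odd codeword. That codeword has diameter at least $L/2$, and each piece contributes to it only within distance $3$ of its location. So the component contains a chain of linked pieces of diameter at least $L/2-6\ge L/3$.

If this chain meets $B(u,R)$, then $u$ is marked. Indeed, the chain also leaves $B(u,2R)$. If $B(u,4R)$ has no open fault, the part of the chain up to its first exit consists of adjacent open cells of a single block.

\textit{Step 3: counting chains.} Choose a maximal set of points at mutual distances greater than $R$, and join two of them if they are within distance $3R$. This graph has at most $C(L/R)^2$ vertices. At most an absolute number $K$ of vertices lie in any ball of radius $10R$.

The vertices within distance $R$ of the chain are marked and form a connected set. There are at least $(L/3-2R)/(3R)$ of them, which is at least $M=\lfloor L/(10R)\rfloor$. At most $(eK)^M$ connected sets of $M$ vertices contain a given vertex. Each such set contains at least $M/K$ vertices at mutual distances greater than $10R$.

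Fix $\theta$, and the constant in $\epsilon\le cR^{-2}$, so that $C\epsilon R^2+2\theta\le(e^2K)^{-K}$. By~\eqref{eq:marked},
\begin{equation}
1-E=2\Pr(\text{wrong}\mid\text{accept})\le C(L/R)^2e^{-M}.
\end{equation}
This is at most $Ce^{-cL/R}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Use~\eqref{eq:bad} with the erased qubits and the faults as mechanisms. By positive association, conditioning all faults to be closed can only raise the probability that $A$ is not bad. Hence $E\le m_d(\eta)^k\le m_d(\eta)$.

Put $\eta'=(1-\eta)/(1+\eta)$, which corresponds to the odds $2/y$. By~\eqref{eq:dual},
\begin{equation}
m_d(\eta)=\frac{1-m_d(\eta')}{1+m_d(\eta')}\le1-m_d(\eta').
\end{equation}
The map $\eta\mapsto\eta'$ fixes $\eta_*$ and has slope at most $-1$ on $[0,\eta_*]$. So $\eta'-\eta_*\ge|\Delta|$, and part (a) applies at $\eta'$.
\end{proof}

\subsection{The sweep encoder}\label{sec:encoder}

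We use the usual fan-out preparation of a CSS state, in a particular order. Give the face centered at $u$ the \textit{pivot} $u+(1,-1,0)$ if $u_2>0$, and $u+(1,0,-1)$ otherwise. The pivot exists because no face is centered at a corner. Any other face containing it is centered at $u+(2,-1,-1)$, $u+(1,-2,1)$ or $u+(1,1,-2)$, and so has a larger first coordinate.

Start from $|0\rangle^{\otimes n}$ and process the faces in order of increasing $u_1$. For each face, apply a Hadamard to its pivot, and then a CNOT from the pivot to each of its other qubits. A pivot is untouched until its own face is processed, so the output is the uniform superposition over $S$, which is $|\bar0\rangle$. Faces with equal $u_1$ are disjoint and can be processed in parallel. The depth is at most $6L=9(d-1)$, and each qubit takes part in a bounded number of gates.

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
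Depolarizing noise is a composition of independent $X$, $Y$ and $Z$ faults, each of probability $(1-\sqrt\lambda)/2\le p$. The $D$ storage layers give independent flips with $\eta=\lambda^D$. We claim that every other fault is local at the position $u$ of its qubit. This is clear for faults after the encoders, because the later gates are transversal.

Consider a fault inside an encoder, and write its effect at the end of that encoder as $X(e)Z(e')$, with $e,e'\in\F^n$. A qubit that has been a target is never later a control. So $e$ is supported on $u$ and on the face whose pivot is $u$, if there is one. It lies within distance $2$ of $u$ and violates only faces within distance $3$.

The vector $e'$ may have large weight, but its syndrome is local. To see this, propagate the $X$ check of a face backwards through the encoder. It commutes with the gates of later faces, because it does not contain their pivots. The gates of its own face shrink it to its pivot, and earlier gates do not touch that pivot. It is thus supported in its face at all times. Hence $e'$ violates only faces that contain $u$.

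A fault in the second encoder adds $(0,e)$ to the measured strings. A fault in the first encoder adds $(e',e')$, because of the transversal Hadamard and CNOT. Both are local at $u$, which proves the claim.

With gate noise, each position has a bounded number of these faults, so $\epsilon\le Cp$. If $p\le\kappa/D$ with $\kappa<\kappa_*$, then
\begin{equation}
\eta\ge\Big(1-\frac{4\kappa}{3D}\Big)^D\longrightarrow e^{-4\kappa/3}>\eta_*
\end{equation}
as $D\to\infty$, while $\epsilon\le C\kappa/D\to0$. So Theorem~\ref{thm:main}(a) applies for large $D$. If $\kappa$ is a small absolute constant it applies for all $D$, since $\eta\ge1-4\kappa/3$ and $\epsilon\le C\kappa$. This proves (a).

If $p\ge\kappa/D$ with $\kappa>\kappa_*$, then $\eta\le e^{-4\kappa/3}<\eta_*$, and Theorem~\ref{thm:main}(b) gives (b). With idle noise, each position has $O(d)$ faults. Then $\epsilon\le Cpd$, and the same arguments give (c).
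\end{proof}

% =============================================================================
\section{Conclusion}
% =============================================================================

In this work, we have replaced the numerical pseudothreshold of the color code benchmark by an exact one, and shown that it decays as $\kappa_*/D$. We have proved that the bias is exponentially small in the distance throughout the region below it. This remains true, with the same leading constant, when the code is prepared by an ancilla-free encoder with noisy gates.

Several limitations remain. We have not reduced the sampling overhead. The probability that no error occurs is $e^{-O(n)}$ at fixed $p$ and $D$ with gate noise, so below threshold a bias $b$ can be reached with $\exp[O(\log^2(1/b))]$ shots per accepted shot. The constants in Theorem~\ref{thm:main} are not explicit, and are not intended as predictions for small codes. With idle noise during encoding, our bound holds only up to distances of order $1/p$.

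Finally, for the full projector we have found the exact pseudothreshold, $\eta=1/3$, but have not proved exponential suppression up to it. There a face has several inequivalent classes of nontrivial errors, and our reduction to percolation does not apply. We leave this case open.

\section*{Code and data availability}

All results are analytical. No code or data were generated.

% =============================================================================
\appendix
\section{Derivations}\label{app}
% =============================================================================

\textit{Duality, Eq.~\eqref{eq:dual}.} Let $S_X$ and $S_Z$ be the check spaces, with $\dim S_X+\dim S_Z=n-1$. Let $r_X(A)$ and $r_Z(A)$ be the dimensions of their restrictions to $A$. The undetected bit flips supported in $A$ form a space of dimension $|A|-r_Z(A)$. The harmless ones form a subspace of dimension $\dim S_X-r_X(A^c)$. The indicator that $A$ is bad for $Z$ readout is the difference,
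\begin{equation}\label{eq:beta}
\beta_Z(A)=|A|-r_Z(A)-\dim S_X+r_X(A^c).
\end{equation}
Adding the corresponding formula for $\beta_X(A^c)$ gives $\beta_Z(A)+\beta_X(A^c)=1$, which is the cleaning lemma~\cite{bt}. Also by~\eqref{eq:beta},
\begin{equation}
(Q/y)^{|A^c|}Q^{-r_X(A^c)}\propto y^{|A|}Q^{-r_Z(A)}Q^{-\beta_Z(A)},
\end{equation}
with a constant independent of $A$. Summing separately over $\beta_Z(A)=0$ and $\beta_Z(A)=1$ gives $\omega_X(Q/y)=Q/\omega_Z(y)$.

\textit{Cell odds, Eq.~\eqref{eq:z}.} A flip pattern $x$ has probability proportional to $t^{|x|}$, where $t=(1-\eta)/(1+\eta)$. Note that $z=4t^2/(1-t^2)^2$.

On six qubits, the even patterns form $16$ classes modulo the whole face. The trivial class has weight $1+t^6$. Each other class consists of a pattern of weight two and its complement, and has weight $t^2+t^4$. This is a mixture of the uniform distribution, with weight $16(t^2+t^4)$, and the trivial class, with weight
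\begin{equation}
1+t^6-t^2-t^4=(1-t^2)^2(1+t^2).
\end{equation}
The ratio is $4z$. On four qubits there are four classes. The trivial one has weight $1+t^4$ and each other one has weight $2t^2$. The ratio is $8t^2/(1-t^2)^2=2z$.

\textit{Loop weights, Eq.~\eqref{eq:loop}.} The red and blue faces correspond to the two orientations of triangles in the lattice of green cells. Two adjacent cells share one face of each color.

The syndrome of an even vector on a green hexagon is even on its three red faces and even on its three blue faces. The kernel of this map consists of zero and the whole hexagon, so its image has dimension four. Thus an open cell produces every even pattern on its red faces and, independently, every even pattern on its blue faces.

Join two red faces if they meet a common open cell of $\Lambda_N$. The open cells produce exactly the red syndromes that are even on each component. Their rank on the internal red checks is therefore the number of those checks, minus the number of components that contain only internal checks. Such a component is either a triangle of three closed cells, or comes from an open cluster that is not adjacent to the outside. The same holds for blue. Hence
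\begin{equation}
2^{-r(A)}\propto4^{k_o}2^{n_2},
\end{equation}
where $k_o$ is the number of finite open clusters and $n_2$ is the number of closed triangles.

Let $n_0$ be the number of closed sites, $n_1$ the number of adjacent closed pairs, and $k_c$ the number of closed clusters. The holes of the closed set are the finite open clusters, so Euler's formula gives
\begin{equation}
k_c-k_o=n_0-n_1+n_2 .
\end{equation}
Each finite cluster has one outer loop, so there are $k_c+k_o$ loops. Their total length is $6n_0-2n_1$. Combining these facts,
\begin{equation}
4^{k_o}2^{n_2}=2^{k_c+k_o}\,2^{n_1-n_0}=2^{\#\text{loops}}\,4^{n_0}\,(1/\sqrt2)^{\text{total length}} .
\end{equation}
Finally, $n_0=|\Lambda_N|-|A|$. Multiplying by the odds $(4z)^{|A|}$ yields~\eqref{eq:loop}.

\end{document}
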